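# A short proof of the uniqueness threshold for the Hardy–Hénon parabolic equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chikami, Ikeda, Taniguchi and Tayachi studied when mild solutions of $\partial_tu-\Delta u=|x|^\gamma|u|^{\alpha-1}u$ are unique in weighted Lorentz spaces $L^{q,r}_s$, and found the threshold $r=\alpha-1$ in the doubly critical case. We give a short proof of their uniqueness theorems, their non-uniqueness theorem and their uniqueness criterion. The only inequalities we quote are Hölder's inequality, the Hardy–Littlewood–Sobolev inequality and the maximal theorem, all without weights. The method also removes hypotheses in the subcritical case and corrects one endpoint of the critical case.

## 1. Introduction

### Setting

Let $G_t$ be the heat kernel on $\mathbb R^d$, and put
$$F(u)=|x|^\gamma|u|^{\alpha-1}u,\qquad Df(t,x)=\int_0^t\!\!\int_{\mathbb R^d}G_{t-\tau}(x-y)f(\tau,y)\,dy\,d\tau .$$
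A *mild solution* with datum $u_0$ is a complex-valued measurable function such that
$$u=e^{t\Delta}u_0+DF(u)\quad\text{a.e. in }(0,T)\times\mathbb R^d .$$
The integrals are Lebesgue integrals, so they converge absolutely for a.e. $(t,x)$.

We write $\|\cdot\|_{q,r}$ for the Lorentz quasi-norm and set $\|f\|_{L^{q,r}_s}=\||x|^sf\|_{q,r}$, with $r=\infty$ if $q=\infty$. We call $s+d/q$ the *order* of $L^{q,r}_s$.

For $q<\infty$, let $\mathcal L^{q,r}_s=L^{q,r}_s$ if $r<\infty$, and let $\mathcal L^{q,\infty}_s$ be the closure of $L^{q,1}_s$ in $L^{q,\infty}_s$. When the order is positive, the bounded compactly supported functions form a dense subspace of $L^{q,1}_s$, so this agrees with the definition in [5].

Throughout we make the following standing assumptions of [5]:
$$\gamma>-\min\{2,d\},\qquad 1<\alpha\le q\le\infty,\qquad s\ge\frac{\gamma}{\alpha-1},\qquad 0<r\le\infty. \tag{H}$$
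We set
$$a=s+\frac dq,\qquad b=(\alpha-1)a-\gamma\ge0,\qquad \sigma=\alpha s-\gamma\ge s,\qquad \alpha^*=\frac{d+\gamma}{d-2}\ \ (d\ge3).$$
The conditions $\frac sd+\frac1q\le\frac1{q_c}$ and $\frac sd+\frac1q\le\frac1{Q_c}$ of [5] then read $b\le2$ and $a+b\le d$.

### Statements

**Theorem A (subcritical case).** *Assume (H) and $b<\min\{2,d\}$. Each datum has at most one mild solution in $L^\infty(0,T;L^{q,r}_s)$.*

The critical case is
$$d\ge3,\qquad q<\infty,\qquad b=2,\qquad \alpha\ge\alpha^*. \tag{C}$$
Here $0<a\le d-2$, and $a=d-2$ exactly when $\alpha=\alpha^*$. We single out two subcases:

- **(E1)** $\alpha=\alpha^*$, the doubly critical case;
- **(E2)** $\gamma<0$ and $q=\alpha=d/(d-2)$.

**Theorem B (critical case).** *Assume (H) and (C). Let $X=\mathcal L^{q,r}_s$ and $u_0\in X$.*

1. *If $r\le\alpha-1$, or if neither (E1) nor (E2) holds, there is at most one mild solution in $C([0,T];X)$.*
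2. *If $r>\alpha-1$ and (E1) or (E2) holds, then for some $T>0$ there are two different mild solutions in $C([0,T];X)$ with initial value $u_0$.*
3. *For every $r$, there is at most one mild solution with $u-e^{t\Delta}u_0\in C([0,T];L^{q,\alpha-1}_s)$.*

### Previous results

For $\gamma=0$, unconditional uniqueness in Lebesgue spaces is due to Weissler [22] and Brezis–Cazenave [3]. Doubly critical non-uniqueness was proved by Ni–Sacks [16] in a ball, by Terraneo [21] in $\mathbb R^d$, and by Matos–Terraneo [12] for every datum. Terraneo also found the uniqueness criterion. Other singular solutions were constructed by Takahashi [19] and Naito [15]. The case $\gamma<0$, $s=0$ was treated in [2] and by Tayachi [20].

The best known results in $L^{q,r}_s$ are those of Chikami, Ikeda, Taniguchi and Tayachi [5]; we use the numbering of the arXiv version. Hatano and Ikeda [7] later carried their uniqueness argument over to Herz spaces.

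Theorem A contains [5, Theorem 1.2 and Proposition 1.5], where $b<2$, $a>0$ and $a+b\le d$. It needs neither their restrictions on $r$ nor their auxiliary condition on the Duhamel term.

The three parts of Theorem B are [5, Theorems 1.3, 1.6 and 1.7], with two necessary corrections.

- As printed, Theorem 1.3(1) of [5] also asserts uniqueness in case (E2) with $r>\alpha-1$. An example is $d=3$, $\gamma=-1$, $\alpha=q=r=3$, $s=-1/2$. Theorem B(2) shows that this assertion is false.
- The statement of Theorem 1.6 of [5] does not repeat the hypothesis $s\ge\gamma/(\alpha-1)$, which is automatic there when $\gamma\le0$. Its proof uses this hypothesis, as the condition $s\le\sigma$ in the proof of [5, Lemma 5.2]. Our appendix shows that the theorem is false without it.

We do not discuss the supplementary results of [5] on supercritical self-similar solutions, on $\gamma=-\min\{2,d\}$, or on exterior domains.

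### What is new in the proof

The proof in [5] first develops heat estimates between weighted Lorentz spaces, with several endpoint cases, and a weighted Meyer inequality. Non-uniqueness then takes two fixed point arguments, interpolation to recover the index $r$, and a separate continuity argument. It also uses a quoted singular steady state, whose asymptotics are derived in an appendix from a quoted upper bound. We replace these steps by three observations.

**Take the supremum in time first.** The Duhamel integral is then bounded pointwise by a Riesz potential. One fixed point argument gives both solutions for every $r$, and continuity in time follows by dominated convergence. This device was used for the Navier–Stokes equations by Calderón [4]; see also [10]. As in [12, 21], the second solution is a perturbation of a singular profile.

**The profile comes from an invariant rectangle** of a planar ODE. No classification of singularities is needed.

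**Uniqueness is an unweighted linear problem.** The power weights are absorbed into a potential. Conjugating by a backward heat kernel handles spatial infinity. The subcritical case then follows from Tonelli's theorem, in the spirit of Khas'minskii [9]. All critical cases follow from one scalar inequality $n\le\varepsilon Mn$, where $M$ is the maximal operator in time. This step adapts Meyer's argument [13]; Monniaux [14] earlier used $L^k$ norms in time for uniqueness.

## 2. Preliminaries

### Classical facts

We use the following facts; see [6, 8, 17].

**Hölder's inequality.** If $\frac1p=\frac1{p_1}+\frac1{p_2}$ and $\frac1r\le\frac1{r_1}+\frac1{r_2}$, then $\|fg\|_{p,r}\le C\|f\|_{p_1,r_1}\|g\|_{p_2,r_2}$. Since $|x|^{-\lambda}\in L^{d/\lambda,\infty}$ for $\lambda>0$, it follows that
$$L^{p_1,r}_{s_1}\hookrightarrow L^{p_2,r}_{s_2}\quad\text{if }s_2\le s_1\text{ and the orders are equal.}\tag{1}$$

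**The Hardy–Littlewood–Sobolev and maximal inequalities.** Put
$$I_\theta f=|x|^{\theta-d}*|f|\quad(0<\theta<d),\qquad I_0f=\sup_{t>0}e^{t\Delta}|f|.$$
Then $I_\theta:L^{p_1,r}\to L^{p_2,r}$ is bounded for $1<p_1\le p_2<\infty$, $\theta=\frac d{p_1}-\frac d{p_2}$ and $0<r\le\infty$.

**Dominated convergence.** If $f_n\to0$ a.e. and $|f_n|\le g\in\mathcal L^{p,r}_\lambda$, then $f_n\to0$ in $\mathcal L^{p,r}_\lambda$. The case $r=\infty$ follows from the case $r=1$ by approximating $g$. For the same reason, multiplication operators and the operators $I_\theta$ respect the spaces $\mathcal L$ whenever they are bounded for both $r=1$ and $r=\infty$.

### Two kernel bounds

Directly from the formula for $G_t$,
$$G_t(z)\le Ct^{-\theta/2}|z|^{\theta-d}\qquad(0\le\theta\le d).\tag{2}$$
For $d\ge3$ and $0\le\nu\le\mu<1$ we also have
$$t^\nu\int_0^tG_{t-\tau}(z)\,\tau^{-\mu}\,d\tau\le C|z|^{2-2\mu+2\nu-d}.\tag{3}$$
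Indeed, by scaling we may take $|z|=1$, and then $G_t(z)\le C(1+t)^{-d/2}$. The integral is bounded for $t\le1$. For $t\ge1$, splitting at $t/2$ bounds it by $C(t^{1-d/2-\mu}+t^{-\mu})\le Ct^{-\nu}$.

### Power weights

The next lemma is a form of the Stein–Weiss inequality [18]. We include its proof.

**Lemma 1.** *Let $1<p_1,p_2<\infty$ and $s_2\le s_1$. Suppose the orders $a_i=s_i+d/p_i$ satisfy $0<a_2\le a_1<d$, and let $\theta=a_1-a_2$. Then $I_\theta:L^{p_1,r}_{s_1}\to L^{p_2,r}_{s_2}$ is bounded.*

*Proof.* Let $\lambda$ be the point of $[s_2,s_1]$ nearest to $0$. Then $0<a_i-\lambda<d$ for $i=1,2$, so by (1) we may assume $s_1=s_2=\lambda$. The case $\lambda=0$ is quoted above. Put $h=|x|^\lambda|f|\in L^{p_1,r}$, so that $I_\theta h\in L^{p_2,r}$. When $\theta=0$, the estimates below use $G_t(z)\le C|z|^{-d}$.

If $\lambda>0$, the inequality $|x|^\lambda\le C(|y|^\lambda+|x-y|^\lambda)$ gives
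$$|x|^\lambda I_\theta f\le C(I_\theta h+I_{\theta+\lambda}f).$$
By (1), $f\in L^{d/a_1,r}$, so $I_{\theta+\lambda}f\in L^{p_2,r}$.

If $\lambda<0$, the inequality $|y|^{-\lambda}\le C(|x|^{-\lambda}+|x-y|^{-\lambda})$ gives
$$|x|^\lambda I_\theta f\le C(I_\theta h+|x|^\lambda I_{\theta-\lambda}h).$$
Here $I_{\theta-\lambda}h\in L^{d/a_2,r}\hookrightarrow L^{p_2,r}_\lambda$. ∎

## 3. Non-uniqueness

Assume (H) and (C). Fix $0<\beta<\frac12\min\{a,1/q\}$ and define $p$ by $d/p=d/q-2\beta$. Then
$$q<p<\frac{qd}{d-1},\qquad \alpha\beta<\frac12 .$$
Besides $X$, which has order $a$, we use the following spaces.

- $Y=\mathcal L^{p,r}_s$, of order $a-2\beta>0$.
- For $\mu\in\{\beta,\alpha\beta\}$, $H_\mu=\mathcal L^{m,r}_\sigma$ with $d/m=d\alpha/q-2\mu$. Here $1<m<\infty$, and the order is $a+2-2\mu<d$.

Let $Z_T$ consist of the measurable functions $w$ on $(0,T]\times\mathbb R^d$ that are continuous in $t$ for a.e. $x$ and satisfy
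$$w^\#:=\sup_{0<t\le T}t^\beta|w(t,\cdot)|\in Y .$$
Put $\|w\|_{Z_T}=\|w^\#\|_Y$. This quasi-normed space is complete: a sufficiently fast Cauchy sequence has $\sum(w_{n+1}-w_n)^\#\in Y$, so it converges locally uniformly in $t$ for a.e. $x$, and in $Z_T$. Constants in this section do not depend on $T$.

### Linear estimates

**Lemma 2.**

(a) *If $v\in X$, then $e^{t\Delta}v\in Z_T\cap C([0,T];X)$, and $\|e^{t\Delta}v\|_{Z_T}\to0$ as $T\to0$.*

(b) *If $\mu\in\{\beta,\alpha\beta\}$ and $|f(t,x)|\le t^{-\mu}h(x)$ with $h\in H_\mu$, then $Df\in Z_T\cap C([0,T];X)$, $Df(0)=0$, and $\|Df\|_{Z_T}\le C\|h\|_{H_\mu}$.*

*Proof.* (a) By (2) and Lemma 1,
$$|e^{t\Delta}v|\le I_0v\in X,\qquad (e^{t\Delta}v)^\#\le\min\{CI_{2\beta}v,\ T^\beta I_0v\},\qquad I_{2\beta}v\in Y.$$
For a.e. $x$, the function $e^{t\Delta}v(x)$ is continuous in $t\ge0$. Both claims follow by dominated convergence.

(b) By (3) with $\nu=0$ and $\nu=\beta$, and by Lemma 1,
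$$D|f|\le CI_{2-2\mu}h\in X,\qquad t^\beta D|f|\le CI_{2-2\mu+2\beta}h\in Y.$$
This gives the norm bound.

If $y\ne x$ and $h(y)<\infty$, the function $t\mapsto\int_0^tG_{t-\tau}(x-y)f(\tau,y)\,d\tau$ is continuous on $[0,T]$ and vanishes at $0$. By (3), it is bounded by $C|x-y|^{2-2\mu-d}h(y)$. Integrating in $y$, we see that $Df(\cdot,x)$ is continuous wherever $I_{2-2\mu}h(x)<\infty$. Dominated convergence now gives continuity in $X$. ∎

### One fixed point argument

**Lemma 3.** *There is $\varepsilon>0$ with the following property. Let $U\in X$ satisfy $U,F(U)\in L^1$ and $\|U\|_{L^{q,\infty}_s}\le\varepsilon$. Suppose the distribution $R=\Delta U+F(U)$ belongs to $L^1\cap H_{\alpha\beta}$. Then for each $u_0\in X$ there are $T>0$ and a mild solution $u\in C([0,T];X)$ with $u(0)=u_0$ and $u-U\in Z_T$.*

*Proof.* For $w\in Z_T$ let
$$\Psi w=e^{t\Delta}(u_0-U)+DR+D\big(F(U+w)-F(U)\big).$$
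Given $w_1,w_2\in Z_T$, put $g=w_1^\#+w_2^\#$ and $k=(w_1-w_2)^\#$. Then
$$|F(U+w_1)-F(U+w_2)|\le Ct^{-\beta}|x|^\gamma|U|^{\alpha-1}k+Ct^{-\alpha\beta}|x|^\gamma g^{\alpha-1}k .$$
Since $\sigma+\gamma=\alpha s$, Hölder's inequality gives
$$\big\||x|^\gamma|U|^{\alpha-1}k\big\|_{H_\beta}\le C\varepsilon^{\alpha-1}\|k\|_Y,\qquad \big\||x|^\gamma g^{\alpha-1}k\big\|_{H_{\alpha\beta}}\le C\|g\|_Y^{\alpha-1}\|k\|_Y .$$
Also $|R|\le t^{-\alpha\beta}T^{\alpha\beta}|R|$. By Lemma 2, $\Psi$ maps $Z_T$ into $Z_T\cap C([0,T];X)$, we have $\|\Psi0\|_{Z_T}\to0$ as $T\to0$, and
$$\|\Psi w_1-\Psi w_2\|_{Z_T}\le C_1\big(\varepsilon+\|w_1\|_{Z_T}+\|w_2\|_{Z_T}\big)^{\alpha-1}\|w_1-w_2\|_{Z_T}.$$

Let $C_0\ge1$ be the constant in the quasi-triangle inequality of $Y$. Choose $\varepsilon$ so that $C_1(3\varepsilon)^{\alpha-1}\le1/(2C_0)$, and then $T$ so that $\|\Psi0\|_{Z_T}\le\varepsilon/(2C_0)$. The iterates $\Psi^n0$ have norm at most $\varepsilon$, and their successive differences have norm at most $(2C_0)^{-n}\varepsilon$. They therefore converge to a fixed point $w$.

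Since $U,\Delta U\in L^1$, the Fourier transform gives $U=e^{t\Delta}U+D(F(U)-R)$. Adding this to $w=\Psi w$ shows that $u=U+w$ is the required solution. ∎

### The singular profile

**Lemma 4.** *Let $r>\alpha-1$, and assume (E1) or (E2). Then some $U\notin Y$ satisfies the hypotheses of Lemma 3.*

*Proof.* Take $\eta>0$ with $4\alpha\eta^{\alpha-1}<(d-2)^2$. For $\xi\ge0$, solve
$$\phi'=-z\phi^\alpha,\qquad z'=1-(d-2)z+\alpha z^2\phi^{\alpha-1},\qquad \phi(0)=\eta,\quad z(0)=\frac1{d-2}.$$
Consider the rectangle $0<\phi\le\eta$, $\frac1{d-2}\le z\le\frac2{d-2}$. In it $\phi$ decreases, and $z'>0$ on the side $z=\frac1{d-2}$, while $z'<0$ on the side $z=\frac2{d-2}$. Moreover $(\phi^{1-\alpha})'=(\alpha-1)z$, so $\phi$ cannot reach $0$. The solution therefore stays in the rectangle for all $\xi\ge0$. Differentiating the first equation and integrating the last identity, we get
$$\phi''+(d-2)\phi'+\phi^\alpha=0,\qquad \phi(\xi)\asymp(\eta^{1-\alpha}+\xi)^{-1/(\alpha-1)}.\tag{4}$$

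Take $x_0=0$ in case (E1), and $|x_0|=1$ in case (E2). Let $\rho=|x-x_0|$. Fix a smooth cutoff $0\le\chi\le1$ supported in $\{\rho<1/2\}$ and equal to $1$ near $x_0$. Define
$$U=\chi\,\rho^{2-d}\phi(-\log\rho).$$
In both cases $|x|^sU\asymp\chi\rho^{-d/q}\phi(-\log\rho)$. Hence $\|U\|_{L^{q,\infty}_s}\le C\eta\le\varepsilon$ for small $\eta$. By (4), the decreasing rearrangement of $|x|^sU$ is comparable to $\tau^{-1/q}|\log\tau|^{-1/(\alpha-1)}$ for small $\tau$. Thus $U\in X$ because $r>\alpha-1$, and $U\notin Y$ because $p>q$.

In a punctured neighbourhood of $x_0$,
$$\Delta U=\rho^{-d}\big(\phi''+(d-2)\phi'\big)=-\rho^{-d}\phi^\alpha,\qquad 
F(U)=\begin{cases}\rho^{-d}\phi^\alpha&\text{in case (E1)},\\ |x|^\gamma\rho^{-d}\phi^\alpha&\text{in case (E2)}.\end{cases}$$
These functions are integrable, since $\int_0^\infty\phi^\alpha<\infty$. Also $\rho^{d-1}(U+|\nabla U|)\to0$ as $\rho\to0$. By Green's formula, the distribution $\Delta U$ has no part concentrated at $x_0$.

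Consequently $R$ is a function with compact support in $\mathbb R^d\setminus\{0\}$. In case (E1) it is bounded. In case (E2) we have $|R|\le C\rho^{1-d}$ and $p/\alpha<d/(d-1)$. In both cases $R$ belongs to $L^1$ and to $\mathcal L^{p/\alpha,r}_\sigma=H_{\alpha\beta}$. ∎

**Proof of Theorem B(2).** Apply Lemma 3 with $U=0$, and again with the profile of Lemma 4. For each $t>0$ in the common interval of existence, the first solution belongs to $Y$ and the second does not. ∎

## 4. Uniqueness

### Reduction to an unweighted linear inequality

Write $P[v]=|x|^\gamma|v|^{\alpha-1}$. By (1) with $s_2=\gamma/(\alpha-1)$,
$$\|P[v]\|_{d/b,\;r/(\alpha-1)}\le C\|v\|_{L^{q,r}_s}^{\alpha-1}.\tag{5}$$
Let $u_1,u_2$ be mild solutions with the same datum. Put
$$f=|F(u_1)-F(u_2)|,\qquad h=|u_1|+|u_2|,\qquad V=\alpha P[h].$$
Then, almost everywhere,
$$|u_1-u_2|\le Df<\infty,\qquad f\le V|u_1-u_2|.\tag{6}$$

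We must show that $f=0$. If not, let $t_0\in[0,T)$ be the largest time such that $f=0$ a.e. for $t<t_0$, and move the origin of time to $t_0$. This preserves (6). It therefore suffices to prove that $f$ vanishes for small $t$.

Choose $(t_1,x_1)$ with $t_1>0$ and $Df(t_1,x_1)<\infty$. Set
$$\Gamma(t,x)=G_{t_1-t}(x-x_1),\qquad g=\Gamma f .$$
The choice of $(t_1,x_1)$ says exactly that $g\in L^1((0,t_1)\times\mathbb R^d)$. From now on $0<\tau<t<t_1/2$, so $\Gamma(t,x)\le\Gamma_0(x)$ for a fixed Gaussian $\Gamma_0$. By (6),
$$g\le V\,\mathcal Kg,\qquad \mathcal Kg(t,x):=\Gamma\,Df=\int_0^t\!\!\int K\,g(\tau,y)\,dy\,d\tau.\tag{7}$$
Completing the square gives the kernel:
$$K=\frac{\Gamma(t,x)\,G_{t-\tau}(x-y)}{\Gamma(\tau,y)}=G_{\vartheta(t-\tau)}\big(x-x_1-\vartheta(y-x_1)\big),\qquad \vartheta=\frac{t_1-t}{t_1-\tau}\in[\tfrac12,1].$$
In particular,
$$\int K\,dx=1,\qquad \int K\,dy\le2^d,\qquad K\le C(t-\tau)^{-d/2}.\tag{8}$$

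**Proof of Theorem A.** By (5), $V(t)$ is essentially bounded in $L^{d/b,\infty}$. Since $0\le b<d$, we have $\|G_t\|_{d/(d-b),1}=Ct^{-b/2}$. Hölder's inequality gives $\int V(t,x)K\,dx\le C(t-\tau)^{-b/2}$. Integrating (7) and using $b<2$, we obtain
$$\int_0^\delta\!\!\int g\le C\delta^{1-b/2}\int_0^\delta\!\!\int g<\infty .$$
Hence $g=0$ for $t<\delta$ when $\delta$ is small. ∎

### Critical potentials

Now assume (C). For $j\in\{1,\infty\}$, call a nonnegative potential *$j$-small* if it is bounded by $\lambda(t)+W(t,x)$, where $\lambda,W\ge0$ and
$$\omega(t):=t\lambda(t)+\|W(t)\|_{d/2,j}\to0\quad\text{as }t\to0.$$
Sums and positive multiples of $j$-small potentials are $j$-small.

**Lemma 5.** *Let either $m=j=1$, or $1<m<d/2$ and $j=\infty$. Suppose that $V$ is $j$-small and that $n(t)=\|g(t)\|_{m,j}$ belongs to $L^k(0,t_1/2)$ for some $k>1$. Then $g=0$ for small $t$.*

*Proof.* For $\zeta\ge0$ we have
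$$\int g(\tau)\,\zeta\le Cn(\tau)\,\|\zeta\|_1^{1-1/m}\|\zeta\|_\infty^{1/m}.$$
This is clear for $m=1$. For $m>1$ it follows from Hölder's inequality and
$$\|\zeta\|_{m',1}=m'\int_0^{\|\zeta\|_\infty}|\{\zeta>\xi\}|^{1/m'}d\xi\le m'\|\zeta\|_1^{1/m'}\|\zeta\|_\infty^{1/m}.$$

Take $\zeta(y)=\int_EK\,dx$, where $E$ has finite measure. Let $Mn(t)=\sup_{0<l\le t}\frac1l\int_{t-l}^tn$. By (8),
$$\begin{aligned}\int_E\mathcal Kg(t)&\le C|E|^{1-1/m}\int_0^t\min\{1,|E|(t-\tau)^{-d/2}\}^{1/m}\,n(\tau)\,d\tau\\&\le C|E|^{1-1/m}\min\{t,|E|^{2/d}\}\,Mn(t).\end{aligned}$$
The last step holds because the kernel is nonincreasing in $t-\tau$ and, as $m<d/2$, has integral at most $C\min\{t,|E|^{2/d}\}$.

Since $E$ is arbitrary, with $\frac1{m^*}=\frac1m-\frac2d$ we get
$$\|\mathcal Kg(t)\|_{m,j}\le Ct\,Mn(t),\qquad \|\mathcal Kg(t)\|_{m^*,\infty}\le C\,Mn(t).$$
Now (7) and Hölder's inequality give
$$n(t)\le C\omega(t)\,Mn(t).$$
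By the maximal theorem, $\|n\|_{L^k(0,\delta)}\le C\big(\sup_{(0,\delta)}\omega\big)\|n\|_{L^k(0,\delta)}$. Hence $n=0$ on $(0,\delta)$ for small $\delta$. ∎

**Lemma 6.**

(a) *If $v\in C([0,T];\mathcal L^{q,(\alpha-1)j}_s)$, then $P[v]$ is $j$-small.*

(b) *If $v\in X$, then $P[e^{t\Delta}v]$ is $1$-small.*

*Proof.* (a) Let $E_t=\{P[v(0)]>t^{-1/2}\}$. Then
$$P[v(t)]\le C\big(t^{-1/2}+P[v(0)1_{E_t}]+P[v(t)-v(0)]\big).$$
The last two terms tend to $0$ in $L^{d/2,j}$ by (5), dominated convergence and the continuity of $v$.

(b) Put $P_t=P[e^{t\Delta}v]$ and $c=2-2(\alpha-1)\beta\in(0,2)$. Lemma 2(a), together with (5) for $p$ in place of $q$, gives $\|P_t\|_{d/c,\infty}\le\epsilon(t)\,t^{c/2-1}$ with $0<\epsilon(t)\to0$. For $\lambda=\epsilon(t)/t$ it follows that
$$\|(P_t-\lambda)_+\|_{d/2,1}=\frac d2\int_\lambda^\infty|\{P_t>\xi\}|^{2/d}d\xi\le\frac d2\int_\lambda^\infty t\Big(\frac\lambda\xi\Big)^{2/c}d\xi=C\epsilon(t).$$
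∎

### Proof of Theorem B(1) and B(3)

It remains to check the hypotheses of Lemma 5. We use
$$g\le\Gamma_0|x|^{-\sigma}\,(|x|^sh)^\alpha,\qquad \sigma+\frac{d\alpha}q=a+2\le d.\tag{9}$$

*Part (3), and part (1) when $r\le\alpha-1$.* After the time shift, $u_i=e^{t\Delta}v+v_i$ with $v\in X$ and with $v_i$ continuous into $L^{q,\alpha-1}_s$. Here $v=e^{t_0\Delta}u_0$ in part (3), and $v=0$ in part (1). By Lemma 6, $V$ is $1$-small.

By (9), $\Gamma_0|x|^{-\sigma}\in L^{(q/\alpha)',\infty}\cap L^{(p/\alpha)',1}$. Hölder's inequality and Lemma 2(a) give
$$\|g(t)\|_1\le C\sum_{i=1}^2\|v_i(t)\|^\alpha_{L^{q,\alpha}_s}+C\|e^{t\Delta}v\|_Y^\alpha\le C(1+t^{-\alpha\beta}).$$
So Lemma 5 applies with $m=1$ and $k=2$.

*Part (1) when neither (E1) nor (E2) holds.* Now $a+2<d$. Since $X\hookrightarrow\mathcal L^{q,\infty}_s$, Lemma 6(a) shows that $V$ is $\infty$-small.

Suppose $q>\alpha$. By (9), we can choose $1<m<d/2$ with $\frac1m>\frac\alpha q+\frac{\max\{\sigma,0\}}d$. Hölder's inequality shows that $\|g(t)\|_{m,\infty}$ is bounded, and Lemma 5 applies.

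Suppose $q=\alpha$. Then $\sigma<0$ by (9). Conditions (H) and (C) give $d(\alpha-1)/q\le2$, that is, $\alpha\le d/(d-2)$. Equality would put us in case (E2), so we can fix $\ell$ with $\alpha<\ell<d/(d-2)$. By (8) and Minkowski's inequality,
$$\|\mathcal Kg(t)\|_\ell\le C\int_0^t(t-\tau)^{-\frac d2(1-\frac1\ell)}\|g(\tau)\|_1\,d\tau,$$
and the right side belongs to $L^1(0,t_1/2)$.

Take $\kappa\in(0,1)$ so small that $\kappa s-\sigma\ge0$ and that $\frac1m=1-\frac\kappa\alpha+\frac\kappa\ell$ defines $m\in(1,d/2)$. Since $|u_1-u_2|\le h^{1-\kappa}(Df)^\kappa$, (6) gives
$$g\le\alpha\,\Gamma_0^{1-\kappa}|x|^{\kappa s-\sigma}(|x|^sh)^{\alpha-\kappa}(\mathcal Kg)^\kappa\le C(|x|^sh)^{\alpha-\kappa}(\mathcal Kg)^\kappa .$$
Thus $\|g(t)\|_{m,\infty}\le C\|\mathcal Kg(t)\|_\ell^\kappa$, and Lemma 5 applies with $k=1/\kappa$. ∎

This completes the proofs of Theorems A and B.

## Appendix. The hypothesis $s\ge\gamma/(\alpha-1)$ cannot be dropped

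This appendix is not used above. Take
$$d=10,\qquad \gamma=14,\qquad \alpha=\alpha^*=3,\qquad q=r=6,\qquad s=19/3.$$
These values satisfy the printed hypotheses of [5, Theorem 1.6], but $s<7=\gamma/(\alpha-1)$. Let $|x_0|=1$, $\rho=|x-x_0|$, $\Omega=\{\rho<1/2\}$ and $u_0=\rho^{-3/2}1_\Omega\in L^{6,6}_s$.

**Proposition.** *For no $T>0$ is there a mild solution in $C([0,T];L^{6,6}_s)$ with initial value $u_0$.*

*Proof.* We localize the negative-energy blow-up argument (compare Levine [11]). Such a solution would solve the equation in distributions on $(0,T)\times\Omega$, after decreasing $T$ if necessary. We have $F(u)\in C([0,T];L^2(\Omega))$ and $u_0\in H^1(\Omega)$. Interior $L^2$ regularity for the linear heat equation gives
$$u\in C([0,T];H^1_{\rm loc}(\Omega)),\qquad u_t,\ \nabla^2u\in L^2(0,T;L^2_{\rm loc}(\Omega)).$$
This justifies the differentiations below.

Fix $\chi\in C_c^\infty(\Omega)$ with $0\le\chi\le1$ and $\chi=1$ for $\rho\le1/4$. For large $\lambda$, put $\psi=\chi^2e^{-\lambda\rho}$ and
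$$L=\int\psi|u|^2,\quad A=\int\psi|\nabla u|^2,\quad B=\int\psi|x|^{14}|u|^4,\quad N=\int_{\psi>0}\frac{|\nabla\psi|^2}{\psi}|\nabla u|^2 .$$
Write $\delta$ for nonnegative quantities that are $O(e^{-\lambda/4})$ uniformly in $t$. Then $N\le2\lambda^2A+\delta$. Testing the equation with $\psi\bar u$ and $\psi\bar u_t$ gives
$$L'\ge2B-2A-2\sqrt{LN}\ge2B-\tfrac52A-4\lambda^2L-\delta,$$
$$(B-2A)'=4\int\psi|u_t|^2+4\,\mathrm{Re}\!\int\bar u_t\,\nabla\psi\cdot\nabla u\ge-N\ge-2\lambda^2A-\delta.$$
For $J=B-2A+4\lambda^2L$, these inequalities imply
$$\lambda^{-2}J'\ge6J+2B-40\lambda^2L-\delta,\qquad L'\ge\tfrac54J+\tfrac34B-9\lambda^2L-\delta.\tag{10}$$

At $t=0$ we have $L\asymp\lambda^{-7}$, $A\asymp\lambda^{-5}$ and $B\asymp\lambda^{-4}$, so $J(0)>0$ for large $\lambda$. By the Cauchy–Schwarz inequality, $B\ge c\lambda^{10}L^2$.

As long as $L\ge L(0)/2$, we therefore have $B\ge c\lambda^3L\ge c\lambda^{-4}$, with $c>0$ changing from one occurrence to the next. So for large $\lambda$, $B$ absorbs the negative terms in (10). Then $J$ stays positive and
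$$L'\ge B/2\ge c\lambda^{10}L^2.$$
In particular $L$ increases, so these bounds hold on all of $[0,T]$. Integrating gives $c\lambda^{10}T\le1/L(0)\le C\lambda^7$, which is false for large $\lambda$. ∎
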